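\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{teo}[lem]{Theorem}
\newtheorem{defi}[lem]{Definition}
\newtheorem{prop}[lem]{Proposition}

\newcommand{\qed}{\nobreak\hfill$\square$\par\medbreak}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the $L^p$ estimates\\ for Baouendi-Grushin operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the second order $L^p$ estimates of Metafune, Negro and Spina for $\Delta_x+|x|^\alpha\Delta_y$ on $\R^N\times\R^M$, and of the resulting description of the domain. One argument covers all $\alpha>0$, $1<p<\infty$ and $N,M\geq1$, mixed derivatives included. It uses the Feynman-Kac formula, the maximal theorem in $\R^N$ and the interior estimate for uniformly elliptic operators.
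\end{abstract}

\section{Introduction}
Let $L=\Delta_x+|x|^\alpha\Delta_y$, with $x\in\R^N$, $y\in\R^M$ and $\alpha>0$, and let $D_p(L)$ be its domain as a semigroup generator in $L^p(\R^{N+M})$, $1<p<\infty$. This note contains a direct proof of the inequality
$$\|D_{xx}u\|_p+\||x|^{\frac\alpha2}D_{xy}u\|_p+\||x|^\alpha D_{yy}u\|_p\leq C\|Lu\|_p,\qquad u\in D_p(L).$$
As a consequence, $D_p(L)$ is a weighted Sobolev space in which test functions form a core.

\smallskip

Even integer exponents belong to the theory of H\"ormander vector fields, see \cite{folland}, \cite{RoSt}. For general $\alpha$ the result is due to Metafune, Negro and Spina \cite{MNS}. They obtain the case $p=2$ from the estimates of \cite{ABA} for Schr\"odinger operators. They then pass to $p\neq2$ by applying Shen's extrapolation theorem \cite{shen05} to an operator and to its adjoint, which requires the subelliptic distance, Muckenhoupt weights and the local boundedness of subsolutions proved in \cite{FS}. Mixed derivatives are estimated for $N=1$, by means of a Rellich inequality. (We compare with the arXiv version of \cite{MNS}. The journal version may go further on this last point, and we claim novelty only for the proof. The separate $L^2$ result of \cite{MNS} on reverse H\"older coefficients is not considered here.) For $N=1$ a second proof, through $\mathcal R$-boundedness and operator-valued Fourier multipliers, is in \cite[Proposition 9.12]{MNS2}; it also gives some negative $\alpha$ and parabolic maximal regularity. For first order Riesz transforms of related operators see \cite{RS} and \cite{he}.

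\smallskip

Our proof uses none of these results and does not distinguish between values of $p$. In the region where $|x|$ is comparable to $r$ we write
$$u=\big(u-e^{r^2L}u\big)+e^{r^2L}u.$$
There $L$ is uniformly elliptic after scaling, and the usual interior estimate handles the first term. The second term is an integral of the semigroup over times $t\geq r^2$. Since $\alpha>0$, this integral converges absolutely after differentiation, so no cancellation is needed. Both terms are controlled by one maximal function of $x$ alone, and this allows us to sum over dyadic $r$.

Two ideas are borrowed. Splitting an operator at a critical scale, into a local Calder\'on-Zygmund part and a tail dominated by a maximal function, is familiar from Shen's work on Schr\"odinger operators \cite{shen95}. Bounding derivatives of a Grushin semigroup by H\"older's inequality and the negative moments of a Brownian functional is done by F.-Y. Wang in \cite{wang}. For $\alpha\geq2$ that paper contains first order gradient estimates, and its Lemma 3.1 includes Lemma \ref{moments} below, which we prove in a different way for all $\alpha>0$.

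\smallskip

Section 2 introduces the semigroup and bounds its derivatives in $y$. Section 3 contains the $L^p$ estimates and the description of the domain, and closes with a subsection on mixed derivatives.

\smallskip

{\bf Notation} The spaces $L^p$, $C_c^\infty$ and the Schwartz class $\mathcal S$ are taken over $\R^{N+M}$ unless another set is shown. As in \cite{MNS}, derivatives in $x$ alone are distributional derivatives in $\R^{N+M}$, while weighted derivatives involving $y$ are taken in $\Omega=\{(x,y):x\neq0\}$. We fix
$$1<p<\infty,\qquad q=\frac{1+p}{2}\in(1,p),\qquad \beta=1+\frac\alpha2 .$$
Constants $C$ depend only on $N,M,\alpha,p$ and on their subscripts. We write $H_t=e^{t\Delta_x}$ and $G_t=e^{t\Delta_y}$ for the heat semigroups in $x$ and in $y$. For a function $g$ on $\R^{N+M}$ we set
$$[g](x)=\|g(x,\cdot)\|_{L^p(\R^M)}.$$
Inequalities between such functions of $x$ are meant almost everywhere.

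\section{The semigroup associated to $L$}
We use the same realization of $L$ as \cite{MNS}.

\begin{defi}
The operator $-L$ is the nonnegative self-adjoint operator in $L^2$ given by the closed quadratic form
$$\mathfrak a(u)=\int_{\R^{N+M}}\big(|\nabla_xu|^2+|x|^\alpha|\nabla_yu|^2\big)\,dx\,dy,$$
with domain $\{u\in L^2:\ \nabla_xu,\ |x|^{\frac\alpha2}\nabla_yu\in L^2\}$.
\end{defi}

Let $(X_t)$ be Brownian motion in $\R^N$ with generator $\Delta_x$, and let $\E_x$ be the expectation when $X_0=x$, so that $\E_x\,g(X_t)=H_tg(x)$. The Feynman-Kac formula \cite[Section 6]{simon} states that, if $V\geq0$ is continuous and $\Delta_x-V$ is defined as a form sum, then
$$e^{t(\Delta_x-V)}g(x)=\E_x\Big(e^{-\int_0^tV(X_s)\,ds}\,g(X_t)\Big),\qquad g\in L^2(\R^N).$$
For $t>0$ we consider the almost surely positive random variable
$$A_t=\int_0^t|X_s|^\alpha\,ds.$$

\begin{prop}\label{representation}
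The semigroup $e^{tL}$ extends from $L^2\cap L^p$ to a strongly continuous contraction semigroup on $L^p$. For $f\in L^p$ it satisfies
\begin{equation}\label{FK}
e^{tL}f(x,\cdot)=\E_x\big(G_{A_t}f(X_t,\cdot)\big),\qquad [e^{tL}f]\leq H_t[f].
\end{equation}
\end{prop}
{\sc Proof.} The Fourier transform in $y$ turns $\mathfrak a$ into the direct integral, over $\xi\in\R^M$, of the forms of the operators $-\Delta_x+|\xi|^2|x|^\alpha$. Hence, for $f\in C_c^\infty$,
$$\widehat{e^{tL}f}(x,\xi)=\E_x\big(e^{-|\xi|^2A_t}\hat f(X_t,\xi)\big).$$
Fourier inversion gives the identity in \eqref{FK} for these $f$. For any $f\in L^p$, Minkowski's inequality bounds the $L^p(\R^M)$ norm of the expectation in \eqref{FK} by $\E_x\,[f](X_t)=H_t[f](x)$. So this expectation defines a contraction on $L^p$, and in the same way on every $L^s$, $1\leq s\leq\infty$. By density \eqref{FK} holds for all $f\in L^p$. Strong continuity passes from $L^2$ to $L^p$ by interpolation. \qed

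We denote by $(L,D_p(L))$ the generator of this semigroup in $L^p$. If $\varphi\in\mathcal S$, integration by parts gives $\varphi\in D_2(L)$ and $L\varphi=\Delta_x\varphi+|x|^\alpha\Delta_y\varphi$. The identity $e^{tL}\varphi-\varphi=\int_0^te^{sL}L\varphi\,ds$ then shows that $\mathcal S\subset D_p(L)$ for every $p$. By the symmetry of the semigroup,
\begin{equation}\label{weak}
\int Lu\ \varphi=\int u\,\big(\Delta_x\varphi+|x|^\alpha\Delta_y\varphi\big),\qquad u\in D_p(L),\quad\varphi\in\mathcal S.
\end{equation}

According to \eqref{FK}, $e^{tL}$ smooths in $y$ like a heat semigroup run for the time $A_t$. We check that $A_t$ is rarely much smaller than $t^\beta$.

\begin{lem}\label{moments}
For all $m>0$, $t>0$ and $x\in\R^N$ one has $\E_x\,A_t^{-m}\leq C_m\,t^{-m\beta}$.
\end{lem}
{\sc Proof.} Fix an integer $n>\alpha m$ and put $\eps=m/n$, so that $\alpha\eps<1$. By Brownian scaling $t^{m\beta}\sup_x\E_xA_t^{-m}$ is independent of $t$, and we may take $t=n$. The first coordinate of $X_s$ has a density bounded by $s^{-1/2}$. Thus, by Jensen's inequality,
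$$\E_x\,A_1^{-\eps}\leq\int_0^1\E_x|X_s|^{-\alpha\eps}\,ds\leq\int_0^1\Big(1+s^{-\frac12}\int_{-1}^1|z|^{-\alpha\eps}\,dz\Big)\,ds=:K<\infty$$
for every $x$. Since $A_n^{-m}\leq\prod_{j=1}^n(A_j-A_{j-1})^{-\eps}$, where $A_0=0$, the Markov property at the times $n-1,\dots,1$ gives $\E_xA_n^{-m}\leq K^n$. \qed

\begin{prop}\label{smoothing}
For $f\in L^p$, $k\in\N$ and $t>0$, the derivatives of order $k$ in $y$ satisfy
\begin{equation}\label{Dy}
[D_y^ke^{tL}f]\leq C_k\,t^{-\frac{k\beta}{2}}\big(H_t([f]^q)\big)^{\frac1q}.
\end{equation}
\end{prop}
{\sc Proof.} The norm of $D_y^kG_a$ on $L^p(\R^M)$ is at most $C_ka^{-k/2}$. By H\"older's inequality,
\begin{align*}
\E_x\big\|D_y^kG_{A_t}f(X_t,\cdot)\big\|_{L^p(\R^M)}&\leq C_k\,\E_x\Big(A_t^{-\frac k2}\,[f](X_t)\Big)\\
&\leq C_k\Big(\E_x\,A_t^{-\frac{kq'}{2}}\Big)^{\frac1{q'}}\big(H_t([f]^q)(x)\big)^{\frac1q}.
\end{align*}
By Lemma \ref{moments} this is bounded by the right hand side of \eqref{Dy}, which belongs to $L^p(\R^N)$. Fubini's theorem therefore allows us to take weak derivatives in $y$ under the expectation in \eqref{FK}, and \eqref{Dy} follows. \qed

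\section{$L^p$ estimates}
The following is the main theorem of \cite{MNS}.

\begin{teo}\label{main}
If $u\in D_p(L)$, then $D_{xx}u$ and $|x|^\alpha D_{yy}u$ belong to $L^p$ and
\begin{equation}\label{pure}
\|D_{xx}u\|_p+\||x|^\alpha D_{yy}u\|_p\leq C\|Lu\|_p.
\end{equation}
In particular, all the operators $D_{x_ix_j}(I-L)^{-1}$ and $|x|^\alpha D_{y_hy_k}(I-L)^{-1}$ are bounded on $L^p$, and agree on $L^2\cap L^p$ with those defined in $L^2$.
\end{teo}

All terms will be bounded by the maximal function
$$f^*(x)=\sup_{t>0}\big(H_t([f]^q)(x)\big)^{\frac1q},\qquad x\in\R^N.$$
Gaussian averages are dominated by the Hardy-Littlewood maximal operator, which is bounded on $L^{p/q}(\R^N)$ since $p>q$, see \cite[Chapter I, \S1 and Chapter III, \S2]{stein}. Hence
\begin{equation}\label{maximal}
\|f^*\|_{L^p(\R^N)}\leq C\|f\|_p.
\end{equation}
Moreover $[f]\leq f^*$, as one sees by letting $t\to0$, and $[e^{tL}f]\leq f^*$, by \eqref{FK} and Jensen's inequality.

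For $r>0$ we consider the annuli
$$R_r=\{x\in\R^N:r<|x|<2r\},\qquad R_r'=\{x\in\R^N:r/2<|x|<4r\},$$
and the shells $S_r=R_r\times\R^M$, $S_r'=R_r'\times\R^M$. We use the classical interior estimate \cite[Theorem 9.11]{GT}: if $P$ is a uniformly elliptic second order operator with bounded continuous coefficients in an open set $U'$, and $U\subset\subset U'$, then
$$\|v\|_{W^{2,p}(U)}\leq C_{P,U,U'}\big(\|Pv\|_{L^p(U')}+\|v\|_{L^p(U')}\big),\qquad v\in W^{2,p}_{loc}(U').$$
On the shells it takes the following form.

\begin{lem}\label{interior}
Let $v,g\in L^p$ satisfy $\Delta_xv+|x|^\alpha\Delta_yv=g$ as distributions in $\Omega$. Then $v\in W^{2,p}_{loc}(\Omega)$ and, for every $r>0$,
$$\||x|^\alpha D_{yy}v\|_{L^p(S_r)}+\||x|^{\frac\alpha2}D_{xy}v\|_{L^p(S_r)}\leq C\big(\|g\|_{L^p(S_r')}+r^{-2}\|v\|_{L^p(S_r')}\big).$$
\end{lem}
{\sc Proof.} Replacing $v$ and $g$ by $v(rx,r^\beta y)$ and $r^2g(rx,r^\beta y)$, we may take $r=1$. Suppose first that $v\in W^{2,p}_{loc}(\Omega)$, and apply the interior estimate with
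$$U=R_1\times\big(j+(0,1)^M\big),\qquad U'=R_1'\times\big(j+(-1,2)^M\big),\qquad j\in\Z^M.$$
The constant is the same for all $j$, because the coefficients do not depend on $y$. Summing $p$-th powers gives $\|v\|_{W^{2,p}(S_1)}\leq C(\|g\|_{L^p(S_1')}+\|v\|_{L^p(S_1')})$.

In general, let $v_\eps,g_\eps$ be mollifications of $v,g$ in $y$ only. They satisfy the same equation, and the full Laplacian $\Delta v_\eps=g_\eps+(1-|x|^\alpha)\Delta_yv_\eps$ is in $L^p_{loc}(\Omega)$. Thus $v_\eps\in W^{2,p}_{loc}(\Omega)$. We apply the previous bound to $v_\eps$ and let $\eps\to0$. \qed

\begin{lem}\label{local}
Let $u\in D_p(L)$, $f=-Lu$ and $v_r=u-e^{r^2L}u$, where $r>0$. Then
$$\||x|^\alpha D_{yy}v_r\|_{L^p(S_r)}+\||x|^{\frac\alpha2}D_{xy}v_r\|_{L^p(S_r)}\leq C\|f^*\|_{L^p(R_r')}.$$
\end{lem}
{\sc Proof.} We have $v_r\in D_p(L)$ and
$$v_r=\int_0^{r^2}e^{tL}f\,dt,\qquad Lv_r=e^{r^2L}f-f.$$
Hence $[v_r]\leq r^2f^*$ and $[Lv_r]\leq2f^*$. By \eqref{weak}, Lemma \ref{interior} applies to $v_r$ and gives the claim. \qed

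{\sc Proof} (Theorem \ref{main}). Let $f=-Lu$. For $T>r^2$ we have
\begin{equation}\label{tail}
e^{r^2L}u=\int_{r^2}^Te^{tL}f\,dt+e^{TL}u.
\end{equation}
We apply \eqref{Dy} with $k=2$ to $f$ and to $u$. The last term contributes at most $CT^{-\beta}u^*$, which tends to $0$ almost everywhere as $T\to\infty$. Therefore
$$[D_{yy}e^{r^2L}u]\leq Cf^*\int_{r^2}^\infty t^{-1-\frac\alpha2}\,dt\leq Cr^{-\alpha}f^*.$$
Since $u=v_r+e^{r^2L}u$ and $|x|<2r$ in $S_r$, this and Lemma \ref{local} give
$$\||x|^\alpha D_{yy}u\|_{L^p(S_r)}\leq C\|f^*\|_{L^p(R_r')}.$$
Now take $r=2^j$, $j\in\Z$. These shells cover $\R^{N+M}$ up to a null set, and each $x$ lies in at most three of the annuli $R_r'$. Note also that $u\in W^{2,p}_{loc}(\Omega)$, by \eqref{weak} and Lemma \ref{interior}. Summing $p$-th powers and using \eqref{maximal}, we obtain
$$\||x|^\alpha D_{yy}u\|_p\leq C\|f^*\|_{L^p(\R^N)}\leq C\|Lu\|_p.$$

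The derivatives in $x$ are read off from the equation. Put $g=|x|^\alpha\Delta_yu\in L^p$, and let $\eta\in C_c^\infty(\R^N)$ equal $1$ near the origin. Given $\varphi\in C_c^\infty$, the identity $\int g\,\varphi=\int u\,|x|^\alpha\Delta_y\varphi$ holds with $(1-\eta(x/\eps))\varphi$ in place of $\varphi$. The cut-off commutes with $\Delta_y$, so by dominated convergence it holds for $\varphi$ too. By \eqref{weak}, $\Delta_xu=Lu-g$ in all of $\R^{N+M}$, whence $\|\Delta_xu\|_p\leq C\|Lu\|_p$. The Calder\'on-Zygmund inequality in $\R^N$, applied for each $y$ to mollifications of $u$ and integrated in $y$, gives $\|D_{xx}u\|_p\leq C\|\Delta_xu\|_p$. This proves \eqref{pure}.

The last assertion holds because $L(I-L)^{-1}$ has norm at most $2$ on $L^p$, and because $(I-L)^{-1}=\int_0^\infty e^{-t}e^{tL}\,dt$ both in $L^2$ and in $L^p$. \qed

The domain and a core can now be identified together.

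\begin{teo}\label{domain}
The space $C_c^\infty$ is a core for $(L,D_p(L))$, and
$$D_p(L)=\big\{u\in L^p:\ \nabla_xu,\ D_{xx}u,\ |x|^{\frac\alpha2}\nabla_yu,\ |x|^\alpha D_{yy}u\in L^p\big\}.$$
\end{teo}
{\sc Proof.} Call $W$ the space on the right, and let $u\in D_p(L)$. Theorem \ref{main} controls the second derivatives. As in \cite{MNS}, we treat the first derivatives by the Euclidean inequality $\|\nabla g\|_p\leq\eps\|D^2g\|_p+C\eps^{-1}\|g\|_p$. Used in $x$ with $\eps=1$, it gives $\nabla_xu\in L^p$. Used in $y$ with $\eps=|x|^{\alpha/2}$, it gives
$$|x|^{\frac\alpha2}[\nabla_yu]\leq|x|^\alpha[D_{yy}u]+C[u].$$
Hence $D_p(L)\subset W$.

For $u\in W$ put $\mathcal Lu=\Delta_xu+|x|^\alpha\Delta_yu\in L^p$. The operator $L$ is closed and equals $\mathcal L$ on $C_c^\infty$. Both remaining claims therefore follow if $C_c^\infty$ is dense in $W$ for the norm $\|u\|_p+\|\mathcal Lu\|_p$.

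With $\eta$ as above and $\eta_n(x)=\eta(x/n)$, we have $\eta_nu\in W$ and
$$\mathcal L(\eta_nu)=\eta_n\mathcal Lu+2\nabla\eta_n\cdot\nabla_xu+u\,\Delta\eta_n\to\mathcal Lu\quad\text{in }L^p.$$
So we may assume that $u=0$ for $|x|>\rho$, for some $\rho>0$. Mollification in $y$ preserves $W$ and this property, and commutes with $\mathcal L$, so we may also assume that $\Delta_yu\in L^p$. Then $u,\Delta u\in L^p$, that is $u\in W^{2,p}(\R^{N+M})$. Thus $u$ is a limit in $W^{2,p}(\R^{N+M})$ of test functions supported in $\{|x|\leq\rho+1\}$. The coefficients of $\mathcal L$ are bounded on that set, and the density follows. \qed

\subsection{Mixed derivatives}
The same decomposition works for the mixed derivatives, in every dimension.

\begin{teo}\label{mixed}
For all $N,M\geq1$ and $u\in D_p(L)$,
$$\||x|^{\frac\alpha2}D_{xy}u\|_p\leq C\|Lu\|_p.$$
\end{teo}

Lemma \ref{local} already covers the local part. For the other part we add one derivative in $x$ to Proposition \ref{smoothing}, by Duhamel's formula.

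\begin{lem}\label{Dxy}
If $f\in L^p$ and $t>0$, then
$$[D_{xy}e^{tL}f](x)\leq C\,t^{-1-\frac\alpha4}f^*(x)\qquad\text{for }|x|\leq2\sqrt t.$$
\end{lem}
{\sc Proof.} Let $w(s)=e^{sL}f$. For $\varphi\in\mathcal S$ we have $H_{t-s}\varphi\in\mathcal S\subset D_{p'}(L)$, so by the symmetry of the semigroup
$$\frac{d}{ds}\int w(s)\,H_{t-s}\varphi=\int w(s)\,(L-\Delta_x)H_{t-s}\varphi=\int|x|^\alpha\Delta_yw(s)\ H_{t-s}\varphi,\qquad 0<s<t.$$
Integrating over $(t/2,t)$, with $D_{x_iy_h}\varphi$ in place of $\varphi$, we get in the sense of distributions
\begin{equation}\label{duhamel}
D_{x_iy_h}w(t)=D_{x_i}H_{t/2}\,D_{y_h}w(t/2)+\int_{t/2}^tD_{x_i}H_{t-s}\big(|x|^\alpha D_{y_h}\Delta_yw(s)\big)\,ds.
\end{equation}
Let $\gamma_\tau$ be the Gaussian kernel of $H_\tau$. For $b\geq0$ and $g\in L^p$, Minkowski's inequality and H\"older's inequality for the measure $\gamma_\tau(z)\,dz$ give
\begin{align*}
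\big[\nabla_xH_\tau(|x|^bg)\big](x)&\leq\int_{\R^N}\frac{|z|}{2\tau}\,|x-z|^b\,[g](x-z)\,\gamma_\tau(z)\,dz\\
&\leq C_b\,\tau^{-\frac12}\big(|x|+\sqrt\tau\big)^b\big(H_\tau([g]^q)(x)\big)^{\frac1q}.
\end{align*}
Take $g=D_y^kw(s)$ and $\tau=t-s$, with $t/2\leq s<t$. By \eqref{Dy} and $H_{t-s}H_s=H_t$, the last factor is at most $C_kt^{-k\beta/2}f^*(x)$. We use this with $(b,k)=(0,1)$ for the first term in \eqref{duhamel}, and with $(b,k)=(\alpha,3)$ for the integral, which is thus absolutely convergent. For $|x|\leq2\sqrt t$ we find
$$[D_{xy}w(t)](x)\leq C\Big(t^{-\frac12-\frac\beta2}+t^{\frac\alpha2-\frac{3\beta}2}\int_{t/2}^t\frac{ds}{\sqrt{t-s}}\Big)f^*(x).$$
Both terms in parentheses are constant multiples of $t^{-1-\alpha/4}$. \qed

{\sc Proof} (Theorem \ref{mixed}). Let $f=-Lu$. If $x\in R_r$ and $t\geq r^2$, then $|x|\leq2\sqrt t$. So we can apply Lemma \ref{Dxy} to $f$ and to $u$ in \eqref{tail}. Letting $T\to\infty$, we obtain
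$$[D_{xy}e^{r^2L}u]\leq Cf^*\int_{r^2}^\infty t^{-1-\frac\alpha4}\,dt\leq Cr^{-\frac\alpha2}f^*\qquad\text{in }R_r.$$
Together with Lemma \ref{local}, this gives $\||x|^{\frac\alpha2}D_{xy}u\|_{L^p(S_r)}\leq C\|f^*\|_{L^p(R_r')}$. We sum $p$-th powers over $r=2^j$, $j\in\Z$, and conclude by \eqref{maximal}. \qed

\end{document}
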